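\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\title{Flexible nets in isotropic geometry\\ without convexity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all flexible quadrilateral nets with planar faces in isotropic $3$-space. Faces may be non-convex or self-intersecting, vertices may have zero curvature, and adjacent faces may be coplanar. This solves a problem of Pirahmad, Pottmann, and Skopenkov, who treated dual-convex nets. There are still two classes, but their criterion fails in both directions once dual-convexity is dropped. We also prove their conjectured classification of smooth deformable nets and disprove the isotropic bellows conjecture.
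\end{abstract}

\section{Introduction}

A Q-net is a mesh of planar quadrilaterals with the combinatorics of the square grid. It is flexible if it can move when its faces are rigid and its edges are hinges. In Euclidean space, the classical examples are the Voss nets and T-nets \cite{Sauer}. Izmestiev \cite{Izm} classified the flexible nets with $3\times3$ faces, and no classification is known for larger nets. Coplanar adjacent faces are a particular difficulty. Izmestiev et al.\ \cite{INSS} recently showed that in their presence a net can be rigid although all its $3\times3$ sub-nets are flexible.

M\"uller and Pottmann \cite{MP} introduced isometric deformations in the isotropic space $I^3$, where both lengths and curvature have to be preserved. Building on their work \cite{PPS1} on Combescure transformations, Pirahmad, Pottmann, and Skopenkov \cite[Theorem~1]{PPS2} classified flexible nets of arbitrary size in $I^3$. They assume that the net is \emph{dual-convex}: all faces are convex, and so are the Gauss images of all inner vertices. Such a net is flexible if and only if adjacent inner vertices are affine symmetric along each parameter line of one family, or all adjacent inner vertices have equal opposite ratios. Dual-convexity excludes vertices with a self-intersecting Gauss image, vertices of zero curvature, and all origami. Problem~1 of \cite{PPS2} asks for the classification without this assumption. The authors expected that only their first condition would need a small restatement.

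We solve this problem in Theorem~\ref{th-main}, and we give the flexion of each flexible net by an explicit formula. For nets without coplanar adjacent faces, Theorem~\ref{th-explicit} expresses the answer through ratios of areas. The second condition has to change as well. Some nets with equal opposite ratios are rigid, and some flexible nets satisfy neither of the two conditions above. Both phenomena occur already with convex faces. In the smooth setting, Theorem~\ref{th-smooth} proves Conjecture~1 of \cite{PPS2} and shows that the logarithmic term in the conjectured formula can be omitted.

The proofs do not use the dual-convex classification, but they borrow several ideas. The reduction to four quadratic equations around a face comes from \cite{PPS1}, as does the square-root flexion in the first class. Mixed areas and the K\oe nigs condition are taken from \cite{BPW,BS}. As in \cite{Izm}, we regard dihedral angles as functions on a configuration curve. Our main tool is the dimension of the linear span of these functions, which can be controlled without any sign information.

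\textbf{Organization of the paper.} Section~\ref{sec-prelim} introduces lifts and their curvature. Sections~\ref{sec-finite} and~\ref{sec-smooth} treat discrete and smooth nets and can be read independently. Section~\ref{sec-concl} contains a flexible octahedron of non-constant volume and some open problems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Isotropic geometry}

The \emph{top view} of a point $(x,y,z)\in I^3$ is $(x,y)$. An \emph{isotropic congruence} acts on the top view as an orientation-preserving Euclidean motion and adds an affine function of $x,y$ to $z$. A plane is \emph{non-isotropic} if it is the graph of an affine function. The gradient of this function is called the \emph{gradient} of the plane. It is the top view of the metric dual point in the sense of \cite{PPS2}.

\subsection{Q-nets and their lifts}

An $m\times n$ \emph{Q-net} $F$, where $m,n\ge2$, consists of points $F_{ij}\in I^3$, $0\le i\le m$, $0\le j\le n$, such that each \emph{face} $F_{ij}F_{i+1,j}F_{i+1,j+1}F_{i,j+1}$ is a quadrilateral in a non-isotropic plane. As usual, no three vertices of a quadrilateral are collinear. We assume nothing else.

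A vertex is \emph{inner} if it belongs to four faces, an edge if it belongs to two faces, and a face if all its vertices are inner. The \emph{columns} are the lines $F_{i0}\dots F_{in}$ with $0<i<m$. The \emph{rows} are the lines $F_{0j}\dots F_{mj}$ with $0<j<n$. For $0\le i<m$, the edges $F_{ij}F_{i+1,j}$ with $0<j<n$ are the \emph{rungs} of the $i$th \emph{strip}, which is formed by the faces containing them. Thus column $i$ separates strips $i-1$ and $i$.

A \emph{lift} is a Q-net with the same top view as $F$ (a v-parallel net in \cite{PPS2}). We identify two lifts if their heights differ by an affine function of $x,y$. Under addition of heights the lifts form a vector space, whose zero is the planar lift.

At an inner vertex $v=F_{ij}$, let $e_1,e_2,e_3,e_4$ be the top views of the vectors from $v$ to $F_{i+1,j}$, $F_{i,j+1}$, $F_{i-1,j}$, $F_{i,j-1}$. Indices are taken modulo $4$. Put $[kl]=\det(e_k,e_l)$, so that $[12],[23],[34],[41]\ne0$. Go around $v$ in this order on a lift. When we cross the $k$th edge, the gradient of the face changes by $\omega_kJe_k$, where $J$ is the rotation through $\pi/2$. The number $\omega_k$ is the same at both ends of the edge. We call it the \emph{fold} of the edge, and the edge is \emph{flat} if its fold is zero. We have
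\begin{equation}\label{eq-closed}
\omega_1e_1+\omega_2e_2+\omega_3e_3+\omega_4e_4=0 .
\end{equation}
Conversely, numbers on the inner edges that satisfy \eqref{eq-closed} at all inner vertices are the folds of a unique lift, which is built face by face. This is Maxwell's correspondence \cite{Maxwell}. Any two consecutive folds are coordinates on the plane of solutions of \eqref{eq-closed}.

For a lift $G$, let $S_i(G)\in\mathbb R^{n-1}$ be the vector of folds of the rungs of strip $i$. The strip is planar if and only if $S_i(G)=0$.

\subsection{Discrete isotropic Gaussian curvature}

The gradients of the four faces around $v$ form a closed broken line with sides $\omega_kJe_k$, the \emph{Gauss image} of $v$. Its oriented area $\Omega_v$ is the \emph{curvature} at $v$ \cite[Definition~2]{PPS2}. Let
\[
T_k=[k,k+1]\,\omega_k\omega_{k+1}
\]
be twice the oriented area of the triangle spanned by two consecutive sides. Then
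\begin{equation}\label{eq-T}
2\Omega_v=T_1+T_3=T_2+T_4 .
\end{equation}
So $\Omega_v(G)$ is a quadratic form in the lift $G$. The corresponding symmetric bilinear form $\Omega_v(G,H)$ is the \emph{mixed curvature}. An equation in which the index $v$ is omitted is meant to hold at all inner vertices.

\begin{lemma}\label{l-vertex}
Let $\omega,\omega'$ be solutions of \eqref{eq-closed}. The following statements and their cyclic shifts hold.
\begin{itemize}
\item[\rm(a)] $2\Omega_v(\omega,\omega')=[41]\omega_1\omega_4'+[23]\omega_2\omega_3'$. In particular, $\Omega_v(\omega,\omega')=0$ if $\omega_1=\omega_3'=0$.
\item[\rm(b)] In the coordinates $\omega_1,\omega_2$, the form $\Omega_v$ is non-degenerate and is given by
\begin{equation}\label{eq-form}
2[34]\Omega_v=[41][13]\omega_1^2+2[41][23]\omega_1\omega_2-[23][24]\omega_2^2 .
\end{equation}
Its partial derivatives with respect to $\omega_1$ and $\omega_2$ are $[41]\omega_4$ and $[23]\omega_3$.
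\item[\rm(c)] $2[24]\Omega_v=[41][12]\omega_1^2-[23][34]\omega_3^2$.
\item[\rm(d)] If $\omega_1'=r\omega_1$, $\omega_3'=r'\omega_3$, and $\Omega_v(\omega,\omega')=0$, then $\Omega_v(\omega')=-rr'\,\Omega_v(\omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking determinants of \eqref{eq-closed} with $e_3,e_4,e_2$, we get
\[
[34]\omega_4=[13]\omega_1+[23]\omega_2,\qquad
[34]\omega_3=[41]\omega_1-[24]\omega_2,\qquad
[24]\omega_4=[12]\omega_1-[23]\omega_3 .
\]
By the first two equations, $[34]$ times the right side of (a) is the symmetric bilinear form of the right side of \eqref{eq-form}. For $\omega'=\omega$ the right side of (a) is $T_4+T_2$. This proves (a) and \eqref{eq-form}. The rest of (b) follows from (a), because $\omega'_3,\omega'_4$ are also coordinates. For (c), substitute the last two equations into $[24](T_1+T_3)$. For (d), apply (a) to $\omega'-r\omega$ and $\omega'-r'\omega$.
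\end{proof}

\section{Finite flexibility}\label{sec-finite}

\subsection{Definition}

\begin{definition}[cf.\ {\cite[Definition~4]{PPS2}}]
A \emph{flexion} of a Q-net $F$ is a continuous family of Q-nets $F(t)$, $t\in[0,1]$, with $F(0)=F$, in which corresponding labeled faces are isotropically congruent and corresponding inner vertices have equal curvatures. The net is \emph{flexible} if it has a flexion in which not all nets are isotropically congruent to $F$.
\end{definition}

\subsection{Statement of the classification}

\begin{theorem}\label{th-main}
A Q-net $F$ is flexible in $I^3$ if and only if, possibly after interchanging rows and columns, at least one of the following conditions holds.
\begin{itemize}
\item[\rm(i)] There are a non-planar lift $G$ and numbers $r_i$ such that $\Omega(F,G)=0$ and $S_i(G)=r_iS_i(F)$ for each strip.
\item[\rm(i$^\circ$)] Some strip of $F$ is planar, and there are lifts $G,H$ and numbers $r_i$ such that $\Omega(F,G)=0$, $\Omega(G)+2\Omega(F,H)=0$, and
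\begin{align*}
&S_i(G)\ne0,\quad S_i(H)=0 &&\text{for each planar strip of }F,\\
&S_i(G)=0,\quad S_i(H)=r_iS_i(F)&&\text{for each non-planar strip of }F.
\end{align*}
\item[\rm(ii)] There are a non-planar lift $G$ and a number $\kappa$ such that $\Omega(F,G)=0$ and $\Omega(G)=\kappa\,\Omega(F)$.
\end{itemize}
\end{theorem}

We shall see that the nets in (i$^\circ$) are limit positions of nets in (i), so there are two classes of mechanisms.

If $F$ has no flat edges, the auxiliary lifts can be eliminated. All $T_k$ are then non-zero. At an inner vertex, define the \emph{corner ratio} $c_k$ of the face between the edges $k$ and $k+1$, and the \emph{signed opposite ratio} $\rho_k$ with respect to the edge $k$, by
\[
c_k=-\frac{T_{k-1}}{T_{k+1}},\qquad \rho_k=\frac{T_{k-1}T_k}{T_{k+1}T_{k+2}} .
\]
For a convex Gauss image, $\rho_k$ is the opposite ratio of \cite{PPS2}.

A \emph{system of rates} is an assignment of non-zero numbers $\nu$ to the inner edges such that $\nu_{k+1}=c_k\nu_k$ at each inner vertex for all $k$. It is unique up to a common factor. Since $c_1c_2c_3c_4=1$, it exists if and only if the four corner ratios of each inner face have product $1$. This is the K\oe nigs condition \cite{BS} for the metric dual net.

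The Gauss images of two adjacent inner vertices share a side. The vertices are \emph{affine symmetric} if an affine map fixes this side pointwise and takes one Gauss image to the other.

\begin{theorem}\label{th-explicit}
A Q-net without flat edges is flexible in $I^3$ if and only if at least one of the following conditions holds.
\begin{itemize}
\item[\rm(i$'$)] On each column, either all inner vertices have zero curvature or any two adjacent inner vertices are affine symmetric. Alternatively, the same holds on each row.
\item[\rm(ii$'$)] The net has a system of rates, and $\nu_1\nu_3$ takes the same value at all inner vertices of non-zero curvature.
\end{itemize}
If no curvature vanishes, then {\rm(ii$'$)} is equivalent to the following: adjacent inner vertices have equal signed opposite ratios with respect to their common edge, and the product of the four corner ratios of each inner face is positive.
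\end{theorem}

In a dual-convex net the numbers $T_k$ at a vertex have the same sign, so all corner ratios are negative. The positivity condition is then automatic, and we recover \cite[Theorem~1]{PPS2}.

\subsection{Geometric properties}

We first write down the flexions. Given the numbers $r_i$, put
\[
\xi_i(t)=\sqrt{1+2r_it},\qquad
a_i(t)=\frac{1+\xi_{i-1}\xi_i}{\xi_{i-1}+\xi_i},\qquad
b_i(t)=\frac{2t}{\xi_{i-1}+\xi_i}.
\]

\begin{prop}\label{p-flexion}
In each case of Theorem~\ref{th-main}, the following rule defines lifts $F(t)$ for small $|t|$. They depend analytically on $t$ and satisfy $F(0)=F$, $F'(0)\neq0$, and $\Omega(F(t))=\Omega(F)$.
\begin{itemize}
\item[\rm(i)] At the inner vertices of column $i$, take the folds of $a_i(t)F+b_i(t)G$.
\item[\rm(i$^\circ$)] At the inner vertices of column $i$, take the folds of
\[
\begin{array}{ll}
a_i(t^2)F+b_i(t^2)H&\text{if both adjacent strips are non-planar,}\\
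\xi_k(t^2)F+tG&\text{if strip $k$ is the only non-planar adjacent strip,}\\
F+tG&\text{if both adjacent strips are planar.}
\end{array}
\]
\item[\rm(ii)] Take $F(t)=\sqrt{1-\kappa t^2}\,F+tG$.
\end{itemize}
\end{prop}

Since $F'(0)\ne0$, these nets are pairwise non-congruent for small $|t|$. This answers the isotropic part of \cite[Problem~6]{PPS2} for discrete nets.

\begin{corollary}
Each flexible Q-net in $I^3$ has a two-sided analytic flexion with non-zero initial velocity.
\end{corollary}

\subsubsection{Class (i)}

During the flexion, all rungs of a strip have their folds multiplied by a common factor. A column of zero curvature passes this factor unchanged to the next strip, and it needs no symmetry. In case (i$^\circ$), the net $F(t)$ with small $t\ne0$ satisfies (i), with $F'(t)$ in place of $G$. At $t=0$ some strips pass through a planar position, while the others stop and turn back.

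\subsubsection{Class (ii)}

If $\kappa<0$, then $A_\pm=\frac12(F\pm G/\sqrt{-\kappa})$ have zero curvature everywhere. So $F$ is a sum of two origami states of one crease pattern, and it flexes as $e^tA_++e^{-t}A_-$. If $\kappa>0$, then $F$ has the periodic flexion $F\cos t+(G/\sqrt\kappa)\sin t$. The case $\kappa=0$ includes the vertical scaling of a net of zero curvature and the folding of a net along a straight row or column.

A planar net is flexible if and only if it has a non-planar lift of zero curvature (cf.\ \cite[Problem~2]{PPS2}). Suppose that $[13][24]\ne0$ at all inner vertices. By Lemma~\ref{l-vertex}(c) and \eqref{eq-closed}, such a lift then has no flat edges. So the net is flexible if and only if one can choose at each inner vertex a non-zero real solution of $\Omega_v=0$ so that the ratios $\omega_{k+1}/\omega_k$ at the four corners of each inner face have product $1$. By \eqref{eq-form}, each vertex offers at most two choices up to a factor.

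\subsubsection{Examples}

Consider $3\times3$ nets whose inner face is a unit square with fold $1$ on each side. At each corner, renumber the edges cyclically so that $e_1,e_2$ are sides of the square and $[12]=1$. Given $p,q$ with $pq(p+q-1)\ne0$, choose the other two edges and their folds so that
\[
\omega_3e_3=-pe_1+(q-1)e_2,\qquad \omega_4e_4=(p-1)e_1-qe_2 .
\]
Then $(T_1,T_2,T_3,T_4)=(1,p,p+q-1,q)$, and
\[
2\Omega_v=p+q,\qquad c_1=-\frac qp,\qquad \rho_1=\frac{q}{p(p+q-1)},\qquad \rho_2=\frac{p}{q(p+q-1)} .
\]
If $pq(p+q-1)>0$ at all corners, we can direct $e_3,e_4$ so that $[23],[34],[41]>0$, and all nine faces can be made convex. We list the pairs $(p,q)$ counterclockwise.

\begin{example}
Take $(-\frac12,1)$, $(1,\frac12)$, $(\frac12,1)$, $(1,\frac12)$. The pairs $(\rho_1,\rho_2)$ are $(4,1)$, $(1,4)$, $(4,1)$, $(1,4)$, so adjacent vertices have equal opposite ratios. No curvature vanishes. But the corner ratios of the square have product $-1$. There is no system of rates, and the net is rigid.
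\end{example}

\begin{example}
Take $(2,-2)$, $(2,2)$, $(2,-2)$, $(2,2)$. The sides of the square have rates $1,-1,-1,1$. At both vertices of non-zero curvature, $\nu_1\nu_3=\rho_1\nu_1^2=\frac13$, so the net is flexible. Yet each side joins a vertex with opposite ratio $1$ to one with opposite ratio $\frac13$. No two adjacent vertices are affine symmetric or have equal opposite ratios.
\end{example}

\begin{example}
Take $(\frac14,\frac14)$ at all corners. The sides have rates $1,-1,1,-1$, and $\nu_1\nu_3=-2$ everywhere. By Lemma~\ref{l-vertex}(d), condition (ii) holds with $\kappa=2$, so the flexion is periodic.
\end{example}

\subsection{Proof of the classification}

The first lemma is \cite[Lemma~9]{PPS2}, whose proof needs no convexity.

\begin{lemma}\label{l-lifts}
A Q-net $F$ is flexible if and only if there is a non-constant continuous path of lifts $F(t)$ with $F(0)=F$ and $\Omega(F(t))=\Omega(F)$.
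\end{lemma}

\begin{proof}
During a flexion, the top view of each face undergoes an orientation-preserving motion. Adjacent faces undergo the same motion, because their top views share a segment. Undoing this motion, we obtain a path of lifts with the same curvatures. Conversely, corresponding faces of two lifts are always congruent. Two lifts are congruent as a whole if and only if their heights differ by an affine function.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-flexion}]
Case (ii) is immediate. In case (i), the equations $\xi_k^2=1+2r_kt$ give
\[
a_i+b_ir_{i-1}=\xi_{i-1},\qquad a_i+b_ir_i=\xi_i,\qquad a_i^2-r_{i-1}r_ib_i^2=1 .
\]
By the first two identities, the columns on both sides of strip $i$ prescribe the same folds $\xi_iS_i(F)$ on its rungs. So $F(t)$ is a lift. By Lemma~\ref{l-vertex}(d) and the third identity, its curvature at a vertex of column $i$ equals $(a_i^2-r_{i-1}r_ib_i^2)\Omega_v(F)=\Omega_v(F)$. Also $F'(0)=G$.

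In case (i$^\circ$), each adjacent column prescribes the folds $\xi_i(t^2)S_i(F)$ on a non-planar strip and $tS_i(G)$ on a planar one. So $F(t)$ is a lift and $F'(0)\ne0$. We check the curvature at a vertex $v$ using Lemma~\ref{l-vertex}(a).

If both adjacent strips are non-planar, then $G$ has zero folds on the edges $1$ and $3$. Hence $\Omega_v(G)=0$, so $\Omega_v(F,H)=0$, and the computation of case (i) applies to $H$.

If only strip $k$ is non-planar, then $H-r_kF$ has zero fold on one of the edges $1,3$, and $F$ has zero fold on the other. Hence $\Omega_v(G)=-2\Omega_v(F,H)=-2r_k\Omega_v(F)$. The curvature of $F(t)$ is $(1+2r_kt^2)\Omega_v(F)+t^2\Omega_v(G)=\Omega_v(F)$.

If both strips are planar, then $\Omega_v(F,H)=0$. So $\Omega_v(G)=0$ and $\Omega_v(F+tG)=\Omega_v(F)$.
\end{proof}

For the converse we work with germs of real analytic functions at $t=0$. They have no zero divisors, even after complexification. We write $y\parallel z$ if two non-zero germs differ by a constant factor.

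\begin{lemma}\label{l-four}
Let $y_1,y_2,y_3,y_4$ be non-zero germs, with indices modulo $4$. Suppose that whenever $y_k\nparallel y_{k+1}$, we have $q_k(y_k,y_{k+1})=1$ for a non-degenerate quadratic form $q_k$ with a non-zero coefficient of $y_ky_{k+1}$. If $y_1\nparallel y_3$ and $y_2\nparallel y_4$, then the four germs span a space of dimension $2$.
\end{lemma}

\begin{proof}
By a \emph{relation} we mean a non-zero quadratic form that vanishes on given germs. A relation between linearly independent germs cannot split into complex linear factors. Hence two independent germs have no relation. A relation between three independent germs is non-degenerate. It is also unique up to a factor, because each pencil of ternary forms contains a degenerate complex form.

Assume that the span has dimension at least $3$. We claim that any three of the germs are independent. By symmetry, suppose that $y_1,y_2,y_3$ are dependent. Then $y_2$ is a combination of $y_1,y_3$, and $y_1,y_3,y_4$ are independent. At least one of $q_1,q_2$ is defined, and we rewrite it as a form $q(y_1,y_3)$. Now $q_3-q$ and $q_4-q$ are relations between $y_1,y_3,y_4$. Only the first contains $y_3y_4$, and only the second contains $y_4y_1$. This contradicts uniqueness and proves the claim. In particular, all $q_k$ are defined.

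Suppose that the dimension is $3$. Write all $q_k$ as forms in $y_1,y_2,y_3$. They have rank $2$. They are pairwise distinct, because $q_k$ determines the plane spanned by $y_k,y_{k+1}$, and these four planes are distinct. Their differences are relations, so $q_k=q_1+\gamma_kR$ with a non-degenerate form $R$ and distinct numbers $\gamma_k$. Thus the cubic polynomial $\det(q_1+\gamma R)$ has four roots, a contradiction.

Suppose that the dimension is $4$. If no $q_k$ contains a square, then $y_1y_2\parallel y_2y_3$, contrary to $y_1\nparallel y_3$. So we may assume that $y_4^2$ occurs in $q_3$ or $q_4$. The relation $q_1-q_2$ defines a smooth conic, which we parametrize. We get $y_k=h\,P_k(s)$ for $k=1,2,3$. Here $h,s$ are complex meromorphic germs, $s$ is non-constant, and $P_1,P_2,P_3$ is a basis of the polynomials of degree at most $2$. For $z=y_4/h$, the equations $q_3=q_1$ and $q_4=q_1$ become
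\[
Az^2+BP_3(s)z=Q(s),\qquad A'z^2+B'P_1(s)z=Q'(s),
\]
where $(A,A')\ne(0,0)$, $BB'\ne0$, and $Q,Q'$ are polynomials of degree at most $4$. Eliminate $z^2$. Since $A'BP_3-AB'P_1\ne0$, we see that $z$ is a rational function of $s$. An equation with a non-zero leading coefficient then shows that $z$ has no finite poles and grows at most quadratically. So $z$ is a combination of $P_1,P_2,P_3$. Hence $y_4$ is a combination of $y_1,y_2,y_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The `if' part follows from Proposition~\ref{p-flexion} and Lemma~\ref{l-lifts}. Conversely, let $F$ be flexible. By Lemma~\ref{l-lifts}, it is a non-isolated point of the real algebraic set of lifts with the same curvatures. By the curve selection lemma \cite[Lemma~3.1]{Milnor}, this set contains a non-constant real analytic arc $F(t)$ with $F(0)=F$. We regard the folds of $F(t)$ as germs.

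We shall use the following consequence of \eqref{eq-closed}.
\begin{itemize}
\item[$(*)$] If a linear space of germs contains the four folds at each inner vertex of one row and one column, then it contains all folds.
\end{itemize}
Indeed, at any other inner vertex, two consecutive edges lead towards this row and this column, and their folds determine the other two linearly. So $(*)$ follows by induction.

\emph{Step 1: moving lines.} An edge \emph{moves} if its fold is non-constant, and \emph{rests} otherwise. By Lemma~\ref{l-vertex}(c), the edges of a row or column either all move or all rest. Suppose that at some vertex the edges $1,3$ move and the edges $2,4$ rest. Differentiating \eqref{eq-closed}, we get $[13]=0$. Since $\Omega_v$ is constant, \eqref{eq-form} gives $\omega_2=0$. Then \eqref{eq-closed} gives $\omega_4=0$ and $\omega_1\parallel\omega_3$. Thus a resting line has flat edges wherever it crosses a moving line.

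Suppose that only rows or only columns move. Take $G=F(t)-F\ne0$ for a small $t>0$. At each inner vertex, either all folds of $G$ vanish, or both $F$ and $G$ are flat on the same two opposite edges. By Lemma~\ref{l-vertex}(a), condition (ii) holds with $\kappa=0$.

From now on, assume that some row and some column move. Keep the folds of the resting edges and replace the others by zero. The resulting numbers satisfy \eqref{eq-closed} and vanish at all vertices of moving lines. By $(*)$ they vanish everywhere. So all resting edges are flat.

\emph{Step 2: similar lines.} The moving lines form a grid. We call their crossings \emph{nodes}, and the pieces into which the nodes cut them \emph{segments}. By Step~1, the folds along a segment are proportional. So each segment has a non-constant fold, defined up to a factor.

At a node $v$, let $W_v$ be the span of the four folds. It is spanned by any two consecutive ones. If $\Omega_v(F)=0$, these two germs have a relation, so $\dim W_v=1$. If $\Omega_v(F)\ne0$, then $\dim W_v=2$, since otherwise $\Omega_v$ would be a non-zero multiple of the square of a non-constant germ. In the latter case, the form $\Omega_v/\Omega_v(F)$ equals $1$ on two consecutive folds. By Lemma~\ref{l-vertex}(b), Lemma~\ref{l-four} therefore applies to the four sides of any cell of the grid.

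The segments of two consecutive moving rows come in pairs, one above the other. We claim that if one pair has proportional folds, then all pairs do. Let $v,w$ be nodes of these rows on the same column, and let $y$ be the fold of the segment $vw$. Suppose that the row segments on one side of $v$ and $w$ both have fold $z$. If $y\parallel z$, then $W_v$ and $W_w$ are spanned by $z$, and the segments on the other side also have fold $z$. If $y\nparallel z$, then $\Omega_v/\Omega_v(F)$ and $\Omega_w/\Omega_w(F)$ are quadratic forms in $y,z$ that equal $1$ along the arc. As $y,z$ have no relation, the two forms coincide. By Lemma~\ref{l-vertex}(b), both folds on the other side are proportional to the derivative of this form with respect to $y$. This proves the claim.

We call two consecutive moving rows \emph{similar} if all pairs have proportional folds. The same applies to columns.

\emph{Step 3: class} (ii). Suppose that there are two non-similar consecutive moving rows and two non-similar consecutive moving columns. They bound a cell. By Lemma~\ref{l-four}, the folds of its sides span a $2$-dimensional space $W$, which contains $W_v$ for each corner $v$.

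Pass to the next cell between the two rows. Three of its sides have folds in $W$, and the two sides on the rows span $W$. By Lemma~\ref{l-four}, the fold of the fourth side either is proportional to the opposite fold or lies in this span. In both cases it lies in $W$. Continuing in both directions, we get $W_v\subset W$ for all nodes of the two rows, and likewise for the two columns. By Step~1 and $(*)$, all folds lie in $W$.

Hence $F(t)=\alpha(t)A+\beta(t)B$, where $\alpha,\beta$ is a basis of $W$ and $A,B$ are linearly independent lifts. Since $\dim W=2$, some corner $v$ of the first cell has $\Omega_v(F)\ne0$. For any inner vertex $w$, the quadratic form
\[
\Omega_w-\frac{\Omega_w(F)}{\Omega_v(F)}\,\Omega_v
\]
vanishes along the arc. As $\alpha,\beta$ have no relation, it vanishes on the whole plane spanned by $A,B$. Choose $G\ne0$ in this plane with $\Omega_v(F,G)=0$. Then (ii) holds with $\kappa=\Omega_v(G)/\Omega_v(F)$.

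\emph{Step 4: class} (i). In the remaining case we may assume, after interchanging rows and columns, that any two consecutive moving rows are similar. Since resting rows are flat, we have
\[
S_i(F(t))=\eta_i(t)\,C_i
\]
with constant vectors $C_i\ne0$ and non-constant germs $\eta_i$.

Suppose that all $\eta_i(0)\ne0$. Let $G$ be the first non-zero Taylor coefficient of $F(t)-F$. Then $\Omega(F,G)=0$, and $S_i(G)$ is a multiple of $C_i$, hence of $S_i(F)$. So (i) holds.

Suppose that $\eta_k(0)=0$ for some $k$, and put $s=\eta_k(t)$. Lemma~\ref{l-vertex}(c) along a moving row shows that each $\eta_i^2-\eta_i(0)^2$ is a non-zero multiple of $s^2$. Therefore
\begin{equation}\label{eq-eta}
\eta_i\parallel s\quad\text{if }\eta_i(0)=0,\qquad
\eta_i=\eta_i(0)\sqrt{1+2r_is^2}\quad\text{otherwise},
\end{equation}
for some numbers $r_i$. So the folds of all rungs are convergent power series in $s$.

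The same is true for the column edges. First consider a vertex $v$ of a moving row. If $[24]\ne0$, then $\omega_2,\omega_4$ are linear combinations of $\omega_1,\omega_3$. If $[24]=0$, then by \eqref{eq-form} they are linear combinations of $\omega_1$ and $\Omega_v(F)/\omega_1$. The latter is a power series in $s$, because $\omega_1(0)=0$ forces $\Omega_v(F)=0$ in this case. The remaining column edges are reached one by one using \eqref{eq-closed}.

Thus $F(t)=F+sG+s^2H+\cdots$ for some lifts $G,H$. Since $s$ is non-constant, the equation $\Omega(F(t))=\Omega(F)$ is an identity of power series in $s$. Its coefficients give $\Omega(F,G)=0$ and $\Omega(G)+2\Omega(F,H)=0$. The other conditions in (i$^\circ$) follow from \eqref{eq-eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-explicit}]
Without flat edges, case (i$^\circ$) does not occur. For a lift $G$, let $\nu$ be the fold of $G$ divided by the fold of $F$. By Lemma~\ref{l-vertex}(a),
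\[
2\Omega_v(G,F)=T_{k-1}\nu_k+T_{k+1}\nu_{k+1}\qquad\text{for each }k .
\]
So a non-planar lift with $\Omega(F,G)=0$ gives a system of rates. Conversely, the solutions of \eqref{eq-closed} that are $\Omega_v$-orthogonal to $F$ form a line, and the equations $\nu_{k+1}=c_k\nu_k$ also define a line. Hence each system of rates comes from such a lift. By Lemma~\ref{l-vertex}(d), $\Omega_v(G)=-\nu_1\nu_3\Omega_v(F)$. Thus (ii) is equivalent to (ii$'$).

Condition (i) says that there is a system of rates which is constant on the rungs of each strip. Let $v,w$ be adjacent inner vertices of a column, with $v$ below $w$. Number the edges at $w$ in the reverse order, so that at both vertices the edge $2$ is the common edge and the edge $1$ is a rung of the same strip. Under (i), the rates $\nu_1,\nu_2,\nu_3$ agree at $v$ and $w$. Hence so do $T_4/T_2$ and $T_1/T_3$. By \eqref{eq-T}, there are two possibilities. Either both ratios equal $-1$ and both curvatures vanish, or both curvatures are non-zero and the quadruples $(T_k)$ at $v$ and $w$ are proportional. The quadruple $(T_k)$, taken up to a factor, determines the labeled Gauss image up to an affine map. So in the second case $v$ and $w$ are affine symmetric, and (i$'$) follows.

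Conversely, under (i$'$) the two ratios agree at any such $v,w$. So the edges at the inner vertices of each column carry rates that are constant on the rungs on either side. Rescaling the columns one after another, we obtain a system of rates as in (i).

Finally, suppose that no curvature vanishes. For a system of rates, $\nu_1\nu_3=\nu_2\nu_4=\rho_k\nu_k^2$ for each $k$. So, if rates exist, (ii$'$) is equivalent to the equality of the signed opposite ratios. Moreover, $c_k^2=\rho_k/\rho_{k+1}$. Hence this equality makes the product of the corner ratios of each inner face equal to $\pm1$, and rates exist exactly when all these products are positive.
\end{proof}

\section{Smooth flexibility}\label{sec-smooth}

\subsection{Definition}

A \emph{conjugate net} is a smooth map $f(u,v)$ from a rectangle to $\mathbb R^3$ such that $f_u,f_v$ are linearly independent and
\[
f_{uv}=af_u+bf_v
\]
for some functions $a,b$. A conjugate net $f^+$ is an \emph{area-preserving Combescure transform} of $f$ if $f^+_u=\lambda f_u$ and $f_v^+=\mu f_v$ with $\lambda\mu=\pm1$. The net $f$ is \emph{deformable} if it belongs to a continuous family of pairwise non-congruent transforms of this kind. It is \emph{scale-translational} if $f=c(u)+\sigma(u)d(v)$ for curves $c,d$ and a function $\sigma$, possibly after interchanging $u$ and $v$. A \emph{reparametrization} changes $u$ and $v$ separately.

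A conjugate net with non-isotropic tangent planes and nowhere vanishing isotropic Gaussian curvature is flexible in $I^3$ if and only if its metric dual is deformable \cite[Proposition~9]{PPS2}. So a classification of deformable nets also classifies these flexible nets.

\subsection{Statement of the result}

\begin{theorem}\label{th-smooth}
For a conjugate net $f$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(D)] The net is deformable.
\item[\rm(B)] $a_u=b_v=2ab$.
\item[\rm(E)] There are smooth functions $U(u)>V(v)$ such that $2(U-V)f_{uv}=V'f_u-U'f_v$.
\item[\rm(P)] Near each point of an open dense set, $f$ is scale-translational or, up to translation and reparametrization, $f=\sqrt{uv}\,h$, where $0<u<v$ and
\begin{equation}\label{eq-poisson}
h=\int_0^1\frac{\Phi(u+(v-u)z)+\Psi(u+(v-u)z)\log\bigl(z(1-z)(v-u)\bigr)}{\sqrt{z-z^2}}\,dz
\end{equation}
for some smooth vector functions $\Phi,\Psi$.
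\end{itemize}
One can always take $\Psi=0$ in {\rm(P)}. Near a point $(u_0,v_0)$, the net $\sqrt{uv}\,h$ has the deformation
\begin{equation}\label{eq-smooth-family}
h\sqrt{(t+u)(t+v)}-t\int_{u_0}^u\sqrt{\frac{t+v}{t+s}}\,h_u(s,v)\,ds-t\int_{v_0}^v\sqrt{\frac{t+u_0}{t+s}}\,h_v(u_0,s)\,ds .
\end{equation}
\end{theorem}

The equivalence (D)$\Leftrightarrow$(P) and formula \eqref{eq-smooth-family} form Conjecture~1 of \cite{PPS2}. Condition (B) is an analog of Bianchi's classical condition for a conjugate net to persist under Euclidean bending; cf.\ \cite{SBH}.

\subsection{Proof of the result}

We use two classical facts about the Euler--Poisson--Darboux equation
\begin{equation}\label{eq-epd}
2(v-u)h_{uv}+h_u-h_v=0,\qquad u<v .
\end{equation}
First, \eqref{eq-poisson} is a solution for all smooth $\Phi,\Psi$; see \cite[Livre~IV]{Darboux}. Second, a smooth solution on a rectangle is determined by its values on two adjacent sides (uniqueness in the Goursat problem). We also need a local converse to the first fact, with a smooth density $\Phi$.

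\begin{lemma}\label{l-epd}
Let $h$ be a smooth solution of \eqref{eq-epd} near $(u_0,v_0)$. Then there is a smooth function $\Phi$ on a neighborhood of $[u_0,v_0]$ such that near $(u_0,v_0)$
\begin{equation}\label{eq-abel}
h(u,v)=\int_u^v\frac{\Phi(w)\,dw}{\sqrt{(w-u)(v-w)}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $h$ be defined on $I_1\times I_2$, where $I_1\ni u_0$ and $I_2\ni v_0$ are disjoint open intervals. For $p\in I_1$ and $q\in I_2$, put
\[
\pi\Phi_{pq}(w)=h(p,q)+
\begin{cases}
-\sqrt{q-w}\displaystyle\int_w^p\frac{h_u(s,q)}{\sqrt{s-w}}\,ds,& w\in I_1,\ w<p,\\[2ex]
0,&p\le w\le q,\\[1ex]
\sqrt{w-p}\displaystyle\int_q^w\frac{h_v(p,s)}{\sqrt{w-s}}\,ds,& w\in I_2,\ w>q .
\end{cases}
\]
The substitution $s=w+(p-w)z$ shows that the first branch is $\sqrt{p-w}\,E(w,p,q)$ with $E$ smooth on $I_1\times I_1\times I_2$. The third branch is analogous.

Let $h_{pq}$ be the integral \eqref{eq-abel} with density $\Phi_{pq}$, on the set $u\le p$, $v\ge q$. It is smooth up to the boundary, as one sees by substituting $w=u+(p-u)z$ in the contribution of the first branch, and similarly for the third. It solves \eqref{eq-epd} for $u<p$, $v>q$. Indeed, $\Phi_{pq}$ is the sum of a smooth function and a continuous function supported close to $[p,q]$. The first summand gives \eqref{eq-poisson} with $\Psi=0$. For the second we differentiate under the integral, and the kernel itself solves \eqref{eq-epd}.

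Change the order of integration and use $\int_u^s((w-u)(s-w))^{-1/2}dw=\pi$. This gives $h_{pq}(u,q)=h(u,q)$ and $h_{pq}(p,v)=h(p,v)$. By uniqueness, $h_{pq}=h$ for $u\le p$, $v\ge q$.

It remains to remove the singularities of $\Phi_{pq}$ at $p$ and $q$. Take a smooth function $\chi(p,q)$ with integral $1$ and compact support in $\{p\in I_1,\ q\in I_2:\ p>u_0,\ q<v_0\}$. Then $\Phi=\iint\chi\,\Phi_{pq}\,dp\,dq$ satisfies \eqref{eq-abel} near $(u_0,v_0)$. The first branch contributes to $\pi\Phi$ the function
\[
\int\!\!\int_0^\infty\sqrt\tau\,E(w,w+\tau,q)\,\chi(w+\tau,q)\,d\tau\,dq .
\]
It is smooth in $w$ and vanishes to the right of all $p$ in the support of $\chi$. The third branch is analogous. So $\Phi$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-smooth}]
(D)$\Rightarrow$(B). The equations $f^+_u=\lambda f_u$ and $f^+_v=\mu f_v$ are compatible if and only if $\lambda_v=a(\mu-\lambda)$ and $\mu_u=b(\lambda-\mu)$. For $\lambda\mu=\pm1$ and $\theta=\lambda/\mu$, this is equivalent to
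\begin{equation}\label{eq-theta}
\theta_v=2a(1-\theta),\qquad \theta_u=2b\,\theta(1-\theta).
\end{equation}
Comparing the mixed derivatives, we get
\begin{equation}\label{eq-compat}
(1-\theta)\bigl(a_u-2ab-\theta(b_v-2ab)\bigr)=0 .
\end{equation}
A solution of \eqref{eq-theta} is determined by its value at any one point. It determines $f^+$ up to translation and central symmetry. So under (D), the solutions $\theta$ take infinitely many values at each point, and \eqref{eq-compat} gives (B).

(B)$\Rightarrow$(E). Since $a_u=b_v$, there is a function $\varphi>0$ with $\varphi_u=-2b\varphi$ and $\varphi_v=-2a\varphi$. Then $\varphi_{uv}=(4ab-2b_v)\varphi=0$. Hence $\varphi=U(u)-V(v)$, and (E) follows.

(E)$\Rightarrow$(D). For small $t$, the function $\theta=(1+tV)/(1+tU)$ solves \eqref{eq-theta}. So $\lambda=\sqrt\theta$ and $\mu=1/\lambda$ define a continuous family of transforms, equal to $f$ at $t=0$. They are pairwise non-congruent, in both the Euclidean and the isotropic sense, because $\lambda$ is strictly monotone in $t$.

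(E)$\Rightarrow$(P). Consider the interior points at which each of $U',V'$ either is non-zero or vanishes identically nearby. They form an open dense set. If $V'\equiv0$, then $(\sqrt{U-V}\,f_v)_u=0$, so $f=c(u)+(U-V)^{-1/2}d(v)$ is scale-translational. The case $U'\equiv0$ is symmetric. If $U'V'\ne0$, add a constant to $U$ and $V$ to make both positive, and take $1/U$ and $1/V$ as the new parameters $u<v$. The equation in (E) becomes
\[
2(v-u)f_{uv}=\frac vu\,f_v-\frac uv\,f_u .
\]
For $f=\sqrt{uv}\,h$ this is exactly \eqref{eq-epd}. Lemma~\ref{l-epd} now gives (P) with $\Psi=0$.

(P)$\Rightarrow$(B). A scale-translational net has $a=0$ and $b=\sigma'/\sigma$, so it satisfies (B). A net $\sqrt{uv}\,h$ with $h$ as in \eqref{eq-poisson} satisfies (E) with $U=1/u$ and $V=1/v$, hence (D) and (B). Condition (B) is invariant under translation and reparametrization. So it holds on a dense set, and everywhere by continuity.

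Finally, for $U=1/u$ and $V=1/v$ we have $\lambda^2=u(t+v)/\bigl(v(t+u)\bigr)$. The $u$-derivative of \eqref{eq-smooth-family} is
\[
\sqrt{\frac{t+v}{t+u}}\Bigl(uh_u+\frac h2\Bigr)=\lambda f_u .
\]
In the same way, its $v$-derivative on the line $u=u_0$ is $f_v/\lambda$. So \eqref{eq-smooth-family} agrees up to translation with the family constructed above.
\end{proof}

\section{Conclusion and open problems}\label{sec-concl}

We have classified flexible Q-nets of arbitrary size in $I^3$, as well as smooth deformable nets. Vertices of zero curvature also matter for closed polyhedra, whose flexibility is defined by the same face and vertex conditions. Problem~5 of \cite{PPS2} asks whether the volume of a flexible polyhedron in $I^3$ is constant. The answer is no.

\begin{example}
Take the quadrilateral with vertices $(0,1)$, $(1,4)$, $(0,-2)$, $(-1,4)$ in the plane $z=0$. It has area $3$ and is star-shaped with respect to the origin. The bipyramid over it with apexes $(0,0,\pm t)$, $t>0$, is an embedded octahedron of volume $2t$. Its top view does not depend on $t$, so its faces stay isotropically congruent. The upper and lower faces have gradients $-tg_k$ and $tg_k$, where
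\[
g_1=(-3,1),\qquad g_2=(3,-\tfrac12),\qquad g_3=(-3,-\tfrac12),\qquad g_4=(3,1).
\]
Since $g_3-g_1\parallel g_4-g_2$, the Gauss images of both apexes have parallel diagonals. The same holds for the Gauss image $-tg_k,-tg_{k+1},tg_{k+1},tg_k$ of each other vertex. Hence all curvatures vanish for all $t$, and the family is a flexion with non-constant volume.
\end{example}

\begin{problem}[Curved bellows]
Can the volume of a flexible polyhedron in $I^3$ change if no vertex has zero curvature?
\end{problem}

Two degenerate situations lie outside our results. If a face degenerates to a triangle with an extra vertex on a side, then Lemma~\ref{l-vertex}(b) fails. If the curvature of a smooth net vanishes somewhere, then its metric dual is singular there.

\begin{problem}[Degenerate nets]
Characterize the flexible nets in $I^3$ that have faces with three collinear vertices, and the flexible smooth conjugate nets whose curvature vanishes at some but not all points.
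\end{problem}

\end{document}
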